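# Bands and gaps of holonomy for loops of arbitrary shape around a rotating black string

Claude

*Autonomous unpublished manuscript*

**Abstract.** Band holonomy invariance is the return of every parallel transported vector after finitely many circuits of a loop. It is known for circular orbits, and we study it for loops of arbitrary shape around a rotating black string. As a spacelike loop is moved radially outwards, its holonomy passes through bands of rotations separated by gaps of boosts. Each fractional number of turns occurs exactly once, while $m$ full turns give trivial holonomy only if the $m$-th gap is closed. For loops at constant time we derive an exact sum rule relating the gaps to the angular momentum and the shape. It shows that, when the string rotates, circles are the only such loops with all gaps closed. We prove that every other pattern of open and closed gaps is realized by an analytic loop.

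## 1. Introduction

Loop variables entered gravitation with Mandelstam's path-dependent formulation of the theory [1]. The basic object attached to a connection $\Gamma$ and a closed curve $\gamma$ is the holonomy

$$U(\gamma)={\cal P}\exp\Big(-\oint_\gamma\Gamma\Big).\tag{1}$$

A change of frame conjugates it, so its trace, the Wilson loop, is an invariant. The Mandelstam relation expresses the change of this trace under a deformation of $\gamma$ in terms of the curvature.

Bollini, Giambiagi and Tiomno [2] computed holonomies in the Kerr geometry. Rothman, Ellis and Murugan [3] found that, on a dense set of Schwarzschild circles, every vector returns to itself after finitely many circuits. This band holonomy invariance was examined for Kerr by Maartens, Mashhoon and Matravers [4], and for stationary axisymmetric space-times by Bini, Jantzen and Mashhoon [5]. Carvalho, Moraes and Furtado [6] studied it on circles and helices around a rotating black string. Briceño, Martínez and Zanelli [7] computed the Lorentz connection and the holonomy of small circles in all BTZ geometries. Recent work classifies circular holonomies in Gödel-type space-times [8] and around an acoustic vortex [9].

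These treatments use orbits of Killing vectors, on which the connection is constant and the path ordering drops out. For general loops in $2+1$ dimensions, Carroll, Farhi, Guth and Olum [10] and Menotti and Seminara [11] showed that the dominant energy condition makes the holonomy of an expanding loop vary monotonically. We know of no treatment of band invariance on such loops.

Here we give one for the black string of [6]. Section 3 shows that invariance at fractional angles survives for general shapes. Section 4 shows that invariance after a single circuit behaves differently: the full sequence of such orbits singles out the circle, and any subsequence can occur for other shapes.

Our tools come from the spectral theory of periodic operators. They are the rotation number [12], the quasi-momentum and its trace formulas [13, 14], Borg's theorem with Hochstadt's proof [15], and the gap map [16, 17]. The operator that appears depends on a parameter $\lambda$ and on $1/\lambda$, like the sinh-Gordon Lax operator [18], but has different coefficients. We therefore prove the spectral statements that we need.

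## 2. The Geometry of the Black String and its Loop Variables

The black string is the product of the BTZ black hole [19] with a line [20]. In the conventions of [6],

$$ds^2=-N^2dt^2+N^{-2}dr^2+r^2(N^\phi dt+d\phi)^2+dz^2,\tag{2}$$

$$N^2=-8M+\alpha^2r^2+\frac{16J^2}{r^2},\qquad N^\phi=-\frac{4J}{r^2}.$$

We take $M>0$ and $0\le\alpha J\le M$, since $t\to-t$ reverses the sign of $J$. The flat factor does not contribute to any holonomy, so we drop $z$.

We use Fefferman–Graham coordinates [21]. Set $L_\pm=2(M\pm\alpha J)$ and

$$u=\phi+\alpha t,\qquad v=\phi-\alpha t,\qquad \alpha^2r^2=4M+e^{2\rho}+L_+L_-e^{-2\rho}.$$

Then $d\rho=\alpha\,dr/N$, and (2) becomes

$$\alpha^2ds^2=d\rho^2+\theta^+\theta^-,\qquad \theta^+=e^\rho du+L_+e^{-\rho}dv,\qquad \theta^-=e^\rho dv+L_-e^{-\rho}du.\tag{3}$$

The ergosurface is at $e^{2\rho}=L_+$ and the horizon at $e^{2\rho}=\sqrt{L_+L_-}$. The string is extremal when $L_-=0$.

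To find the connection, we regard anti-de Sitter space as $SL(2,\mathbb R)$ with metric $-\alpha^{-2}\det(g^{-1}dg)$ and put

$$g=e^{vT_+}e^{\rho\sigma_3}e^{uT_-},\qquad T_+=\begin{pmatrix}0&L_+\\1&0\end{pmatrix},\qquad T_-=\begin{pmatrix}0&1\\L_-&0\end{pmatrix}.$$

The shift $\phi\to\phi+2\pi$ is the BTZ identification. With $g_0=e^{\rho\sigma_3/2}e^{uT_-}$ we obtain the single-valued frame

$$E=g_0(g^{-1}dg)g_0^{-1}=\begin{pmatrix}d\rho&\theta^+\\ \theta^-&-d\rho\end{pmatrix},$$

which reproduces (3). In the left-invariant frame the Levi-Civita connection is $\frac12g^{-1}dg$. In our frame it is therefore

$$\Gamma=\tfrac12E-dg_0\,g_0^{-1}=\frac12\begin{pmatrix}0&L_+e^{-\rho}dv-e^\rho du\\ e^\rho dv-L_-e^{-\rho}du&0\end{pmatrix}.\tag{4}$$

This derivation holds for all real $\rho$. If $L_->0$, the lines of varying $\rho$ are geodesics that pass through the bifurcation circle into the second exterior region, and (4) remains valid there.

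Let $\gamma=(u(x),v(x),\rho(x))$ be a closed curve with parameter $x$ of period $T$. Its *radial translate* $\gamma_\lambda$, for $\lambda>0$, is obtained by $\rho\to\rho+\ln\lambda$. Each point moves the same proper distance, and the translates of a circle are all the concentric circles. Transport along $\gamma_\lambda$ obeys

$$\psi'=B\psi,\qquad B=\begin{pmatrix}0&P\\-Q&0\end{pmatrix},\qquad P=\lambda a_1-\frac{b_1}{\lambda},\qquad Q=\lambda a_2-\frac{b_2}{\lambda},\tag{5}$$

where a prime denotes $d/dx$ and

$$a_1=\tfrac12e^\rho u',\quad a_2=\tfrac12e^\rho v',\quad b_1=\tfrac12L_+e^{-\rho}v',\quad b_2=\tfrac12L_-e^{-\rho}u'.$$

Let $U(x,\lambda)\in SL(2,\mathbb R)$ be the holonomy based at $x$, and let $\Delta(\lambda)=\frac12{\rm tr}\,U$. Spinors are transformed by $U$. Vectors, written as traceless matrices, are conjugated by $U$, so the four-dimensional vector Wilson loop is $W=4\Delta^2$.

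On a helix with constant $r$ and $dt/d\phi=\beta$, the matrix $B$ is constant. Vectors rotate, per unit of $\phi$, at the rate $\omega$ given by

$$\omega^2=4PQ=\alpha^2r^2(1-\alpha^2\beta^2)-8M+8\alpha^2J\beta.$$

For circles this is $\alpha^2r^2-8M$, in agreement with the connection of [7]. Invariant circles thus have $\alpha^2r^2=8M+(m/n)^2$. The formulas of [6] agree with these for $J=0$; the connection used there omits the terms containing $dN^\phi/dr$.

## 3. Study of General Orbits

We first define a rotation angle that is not reduced modulo $2\pi$. Writing $\psi\propto(\sin\vartheta,\cos\vartheta)$ in (5) gives

$$\vartheta'=P\cos^2\vartheta+Q\sin^2\vartheta.\tag{6}$$

The *level* of $\gamma_\lambda$ is the rotation number

$$\nu(\lambda)=\lim_{n\to\infty}\frac{\vartheta(nT)}{\pi n}.$$

Let $D_-(\lambda)$ and $D_+(\lambda)$ be the minimum and maximum of $[\vartheta(T)-\vartheta(0)]/\pi$ over initial values. We use the following standard properties of rotation numbers.

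- The level is continuous in $\lambda$, with $D_-\le\nu\le D_+$ and $D_+-D_-<1$.
- It equals the integer $m$ exactly when $D_-\le m\le D_+$. Then $U$ has a real eigenvalue of sign $(-1)^m$.
- If $\nu$ is not an integer, $U$ is conjugate in $SL(2,\mathbb R)$ to $e^{\pi\nu\varepsilon}$, where $\varepsilon=i\sigma_2$.

In the last case

$$U=\cos\pi\nu+K\sin\pi\nu,\qquad K=\begin{pmatrix}K_0&K_+\\-K_-&-K_0\end{pmatrix},\qquad K_\pm>0,\quad K_+K_-=1+K_0^2,\tag{7}$$

and vectors are rotated through $2\pi\nu$ about a timelike axis. If $\nu=m/n$ in lowest terms with $n>1$, all vectors first return after $n$ circuits. At an integer level, the holonomy has finite order only if $U=\pm1$.

We call the set of positive levels at which some translate has holonomy of finite order the *invariance spectrum* ${\cal S}(\gamma)$. For a circle it consists of all positive rationals.

**Arbitrary closed curves.** Let $\gamma$ be any closed $C^1$ curve, and define

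$$H(a_1,a_2)={\rm sgn}(a_1)\sqrt{\max(a_1a_2,0)},\qquad X=\oint H(a_1,a_2)\,dx.$$

Consider $\vartheta'=\lambda(a_1\cos^2\vartheta+a_2\sin^2\vartheta)$ with constant $a_i$. If $a_1a_2>0$, the angle changes by $\pi$ over each length $\pi/(\lambda\sqrt{a_1a_2})$. Otherwise it is trapped between fixed points. In both cases its advance over a length $l$ differs from $\lambda lH$ by at most $\pi$.

Now divide $\gamma$ into $n$ arcs on which the $a_i$ vary by less than $\delta$, and choose a point $x_j$ on each. For large $\lambda$, the right side of (6) on the $j$-th arc lies between the expressions with constant coefficients $a_i(x_j)\pm2\delta$. By comparison of solutions and continuity of $H$,

$$|\vartheta(T)-\vartheta(0)-\lambda X|\le\lambda\,c(\delta)+n\pi,$$

where $c(\delta)\to0$ as $\delta\to0$. Let $\lambda\to\infty$ and then $\delta\to0$. Since $\nu$ is continuous, we obtain:

> **Result 1.** For every closed $C^1$ curve, $\nu(\lambda)/\lambda\to X/\pi$ as $\lambda\to\infty$. If $X>0$, every sufficiently large non-integer rational belongs to ${\cal S}(\gamma)$ and is attained outside the horizon.

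Reversing the curve changes the sign of $X$, so only $X\ne0$ matters. This holds for every simple closed curve at constant time, whether or not it encircles the string. For such a curve, Stokes' theorem gives $X=\frac12\oint e^\rho d\phi=\pm\frac12\iint e^\rho d\rho\,d\phi$. The integral is over the enclosed region, which extends to $\rho=-\infty$ if the curve winds.

**Uniformly spacelike orbits.** We use this name for smooth loops with $\alpha|t'|<\phi'$, that is, $u',v'>0$. All their translates are spacelike, and $\partial_\lambda P$ and $\partial_\lambda Q$ are positive. By (6), $D_\pm$ are strictly increasing and $\nu$ is non-decreasing.

By Result 1, $\nu\to\infty$ as $\lambda\to\infty$. If $L_->0$, the same argument gives $\nu\to-\infty$ as $\lambda\to0$. If $L_-=0$, then $P<0<Q$ for small $\lambda$, so $\vartheta$ is trapped and $\nu=0$.

The $m$-th *gap* is the set

$$G_m=\{\lambda:\nu(\lambda)=m\}=\{\lambda:D_-\le m\le D_+\}.$$

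It is a compact interval for each $m\ge1$, and for each integer $m$ if $L_->0$. We call it *closed* if it is a single point, and *open* otherwise. By strict monotonicity, it is closed exactly when $D_-=D_+=m$ somewhere, which means $U=(-1)^m$ there.

In the interior of an open gap, $D_-<m<D_+$, so $U$ has two real eigendirections and is not $\pm1$. The vector holonomy is then a boost, whose rapidity we call $\eta(\lambda)>0$. We set $\eta=0$ elsewhere. The intervals between the gaps are the *bands*.

Differentiating (5) gives the Mandelstam relation for the radial deformation,

$$\lambda\,\partial_\lambda{\rm tr}\,U=\frac12\oint_{\gamma_\lambda}{\rm tr}\left[U(x)\begin{pmatrix}0&\theta^+\\-\theta^-&0\end{pmatrix}\right].$$

Inside a band we insert (7) and use $K_+K_-\ge1$ to get

$$2\pi\lambda\frac{d\nu}{d\lambda}=\frac12\oint_{\gamma_\lambda}(K_+\theta^-+K_-\theta^+)\ \ge\ \oint_{\gamma_\lambda}\sqrt{\theta^+\theta^-}=\alpha^2\lambda\frac{d{\cal A}}{d\lambda}.\tag{8}$$

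Here ${\cal A}$ is the area swept by the translates, computed from (3). The positivity is the mechanism used in [10, 11], and the inequality is analogous to that of Deift and Simon [22]. We conclude:

> **Result 2.** For a uniformly spacelike loop, each positive non-integer level is attained by exactly one translate. The spectrum ${\cal S}(\gamma)$ consists of all positive non-integer rationals and those integers $m\ge1$ for which $G_m$ is closed. Each band sweeps an area of at most $2\pi/\alpha^2$.

## 4. Study of some Special Families of Orbits

It remains to find which gaps can be closed. All loops in this section are uniformly spacelike. We begin by continuing the level to complex $\lambda$.

**The complex level.** Equation (5) implies

$$\big({\rm Im}\,\psi_1\bar\psi_2\big)'={\rm Im}P\,|\psi_2|^2+{\rm Im}Q\,|\psi_1|^2,$$

which is positive for ${\rm Im}\,\lambda>0$. Hence $U$ has no eigenvalue of modulus one there, and $\Delta\notin[-1,1]$. So there is a holomorphic function $k$ on the upper half-plane with

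$$\cos k=\Delta,\qquad {\rm Im}\,k>0.$$

It is unique modulo $2\pi$ and extends continuously to real $\lambda\ne0$.

On a band, $k$ is real, and it is increasing because it preserves the upper half-plane. Thus it agrees with $\pi\nu$ modulo $2\pi$. On a gap, ${\rm Re}\,k$ and $\pi\nu$ are multiples of $\pi$ with the same parity. By continuity we can normalize $k$ so that

$$k=\pi\nu+\tfrac i2\eta\qquad(\lambda>0).\tag{9}$$

For large complex $\lambda$, define

$$\Omega=\sqrt{PQ}\sim\lambda\sqrt{a_1a_2},\qquad q=\frac P\Omega,\qquad h=\frac{q'}{2q},\qquad k_0=\oint\Omega\,dx=X\lambda+O(\lambda^{-1}).$$

The variables $\chi_\pm=q^{-1/2}\psi_1\pm iq^{1/2}\psi_2$ satisfy

$$\chi'=(-i\Omega\sigma_3-h\sigma_1)\chi,\qquad h=O(1).\tag{10}$$

The periodic substitution $\chi=(1-h\sigma_2/2\Omega)\tilde\chi$ reduces the perturbation of $-i\Omega\sigma_3$ to $O(\lambda^{-1})$. For real $\lambda$ these changes of frame preserve the rotation number, so $\pi\nu=k_0+O(\lambda^{-1})$. The Dyson series gives

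$$\|U\|\le Ce^{X|{\rm Im}\lambda|},\qquad \Delta=\cos k_0+O\big(|\lambda|^{-p}e^{X|{\rm Im}\lambda|}\big),\tag{11}$$

with $p=1$. If $t$ is constant, then $a_1=a_2$ and $h=O(\lambda^{-2})$. The term of first order in $h$ in the Dyson series of (10) is traceless, so (11) then holds with $p=4$.

On the circles $|\lambda|=\pi(n+\frac12)/X$ with $n$ large, $|\sin k_0|\ge ce^{X|{\rm Im}\lambda|}$ and $\cot k_0$ is bounded. Solving $\cos k=\Delta$ by continuity from the positive real point gives, on their upper halves,

$$k=k_0+O(|\lambda|^{-p}),\qquad |\sin k|\ge c\,e^{X|{\rm Im}\lambda|}.\tag{12}$$

The substitution $\lambda\to-1/\lambda$ exchanges $a_i$ and $b_i$. If $L_->0$, the corresponding estimates therefore hold on a sequence of circles shrinking to zero. On these,

$$k=-\tilde X/\lambda+O(\lambda),\qquad \tilde X=\oint\sqrt{b_1b_2}\,dx.\tag{13}$$

Finally, $B(-\lambda)=\sigma_3B(\lambda)\sigma_3$, so $\Delta$ is even and is real on the imaginary axis. There ${\rm Re}\,k$ is a constant multiple of $\pi$, and (12) shows that it is zero.

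**Orbits of constant time.** Choose the parameter so that $dx=\frac12e^\rho d\phi$, and put $w=e^{-2\rho}$. Then

$$P=\lambda-\frac{L_+w}{\lambda},\qquad Q=\lambda-\frac{L_-w}{\lambda}.\tag{14}$$

If $J=0$, then $P=Q$, the matrices $B(x)$ commute, and all gaps are closed for every shape. Equality then holds in (8), which becomes the Gauss–Bonnet theorem. For a circle, $B$ is constant and all gaps with $m\ne0$ are closed for every $J$.

For a general shape let $I_j=\oint w^jdx$. Expanding $\sqrt{PQ}$ gives

$$k_0=I_0\lambda-\frac{2MI_1}{\lambda}-\frac{2\alpha^2J^2I_2}{\lambda^3}+O(\lambda^{-5}).$$

By (12) with $p=4$, on the large arcs

$$k^2=I_0^2\lambda^2-4MI_0I_1+\frac{4M^2I_1^2-4\alpha^2J^2I_0I_2}{\lambda^2}+O(\lambda^{-3}).$$

On the small arcs, (13) gives $k^2=L_+L_-I_1^2/\lambda^2+O(1)$. This also holds when $L_-=0$. In that case (5) reads $\psi_2''=(L_+w-\lambda^2)\psi_2$, so $\Delta$ is regular at $\lambda=0$ with $\Delta(0)>1$, and $k$ is bounded near zero.

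We apply Cauchy's theorem to $k^2\,d(\lambda^2)$ on the part of the first quadrant between a small and a large arc, and take the imaginary part. The pieces of the boundary contribute as follows.

- The imaginary axis gives zero, because $k^2$ is real there.
- The large arc gives $\pi(4M^2I_1^2-4\alpha^2J^2I_0I_2)$ in the limit.
- The small arc gives $-\pi L_+L_-I_1^2$ in the limit.
- On the real axis, (9) gives ${\rm Im}\,k^2=\pi m\eta$ on $G_m$ and zero on the bands.

The two limits can be taken separately, so the sums over positive and over negative $m$ each converge. Using $L_+L_-=4M^2-4\alpha^2J^2$, we find

$$\sum_m m\int_{G_m}\eta\,d(\lambda^2)=4\alpha^2J^2(I_0I_2-I_1^2).$$

The terms with $m<0$ are non-positive. By the Cauchy–Schwarz inequality, $I_0I_2>I_1^2$ unless $w$ is constant. Returning to the angle $\phi$, we have proved:

> **Result 3.** Every smooth loop at constant time with $\phi'>0$ satisfies
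> $$\sum_{m\in\mathbb Z}m\int_{G_m}\eta\,d(\lambda^2)=\alpha^2J^2\left[\oint e^{\rho}d\phi\oint e^{-3\rho}d\phi-\Big(\oint e^{-\rho}d\phi\Big)^2\right].\tag{15}$$
> The sum over $m\ge1$ alone is at least the right side. If $J\ne0$, all the gaps with $m\ge1$ are closed if and only if the loop is a circle.

For moderately deformed loops the last statement concerns only the exterior region. By (6), a positive level requires $P>0$ somewhere, so the translate must reach beyond the ergosurface. It lies entirely outside the horizon whenever $e^{4(\max\rho-\min\rho)}\le L_+/L_-$.

**Nearly circular orbits.** We now show that, for $J\ne0$, the set of closed gaps is subject to no other restriction. Let $w=1+f$ have period $\pi$ in $x$. Write $\langle\cdot\rangle$ for the mean over a period and $f_n=\langle e^{-2inx}f\rangle$. If $f$ is real and small and $\langle\sqrt{1+f}\rangle=1$, then

$$\phi=2\int\sqrt w\,dx,\qquad \rho=-\tfrac12\ln w$$

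defines a loop that winds once and has the coefficients (14).

For $m\ge1$, let $\lambda_m$ be the translation at which the circle $f=0$ has level $m$. The values $P_0,Q_0$ of $P,Q$ there are positive, with $P_0Q_0=m^2$. Put $q_m=P_0/m$. Both $\lambda_m/m$ and $q_m$ tend to 1.

Set $\lambda=\lambda_m+\zeta/m$ and rescale $\psi$ by ${\rm diag}(q_m^{-1/2},q_m^{1/2})$. Then $B=m\varepsilon+V$, where

$$mV=(c_m^{(1)}\zeta-c_m^{(2)}f)\,\varepsilon+(c_m^{(3)}\zeta-2\alpha Jf)\,\sigma_1+O\big(|\zeta|(|\zeta|+|f|)/m\big).\tag{16}$$

The real constants $c_m^{(i)}$ are bounded in $m$, and

$$c_m^{(1)}=\tfrac12\big[q_m^{-1}(1+L_+/\lambda_m^2)+q_m(1+L_-/\lambda_m^2)\big]\ge1.$$

The coefficient $2\alpha J$ follows from $L_+Q_0-L_-P_0=4\alpha J\lambda_m$.

Let $n_\pm=\frac12(\sigma_1\mp i\sigma_3)$, so that $[\varepsilon,n_\pm]=\pm2in_\pm$. In the rescaled frame, write the traceless part of $(-1)^m(m/\pi)U(x)$ as $Y_0\varepsilon+Y_+n_++Y_-n_-$. Define

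$$d_m=\langle Y_0\rangle,\qquad y_{\pm m}=\langle e^{\mp2imx}Y_\pm\rangle.$$

These are holomorphic functions of $(\zeta,f)$ on a complex ball in $\mathbb C\times L^2$ that does not depend on $m$. For real data, $d_m$ is real and $y_{-m}=\bar y_m$. Inserting (16) in

$$(-1)^mU(x)=1+\int_0^\pi e^{-ms\varepsilon}V(x+s)e^{ms\varepsilon}ds+O(\|V\|_{L^1}^2)$$

gives

$$d_m=c_m^{(1)}\zeta-c_m^{(2)}f_0+\tilde R_m,\qquad y_{\pm m}=-2\alpha Jf_{\pm m}+R_{\pm m}.\tag{17}$$

All the remainders are bounded by $C(|\zeta|+\|f\|_{L^2})^2/m$.

Let ${\cal H}$ be the space of functions with $\|f\|_{\cal H}^2=\sum e^{2|n|}|f_n|^2<\infty$. Its elements are analytic. Replacing $f$ by $f(\cdot+\xi)$ multiplies $y_n$ and $f_n$, and hence $R_n$, by $e^{2in\xi}$. For $f\in{\cal H}$ this identity continues analytically to $|{\rm Im}\,\xi|\le\frac12$, where $\|f(\cdot+\xi)\|_{L^2}\le C\|f\|_{\cal H}$. Taking $\xi=-\frac i2{\rm sgn}\,n$ gives

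$$e^{|n|}|R_n|\le C(|\zeta|+\|f\|_{\cal H})^2/|n|.\tag{18}$$

Now use a separate variable $\zeta_m$ for each $m$, and consider the map

$$\big(f,(\zeta_m)\big)\longmapsto\Big(\big(\langle\sqrt{1+f}\rangle-1,\ (y_n)_{n\ne0}\big),\ (d_m)\Big).$$

We read the first group of entries as Fourier coefficients. By (17) and (18), this maps a ball in ${\cal H}\times\ell^\infty$ boundedly into ${\cal H}\times\ell^\infty$. Its coordinates are holomorphic, so the map is holomorphic. Its derivative at the origin has the entries $f_0/2$, $-2\alpha Jf_n$ and $c_m^{(1)}\zeta_m-c_m^{(2)}f_0$, and is invertible because $J\ne0$.

Let $S$ be any set of positive integers and let $\delta>0$ be small. The inverse function theorem, applied to real data, gives small real $f$ and $(\zeta_m)$ with

$$\langle\sqrt{1+f}\rangle=1,\qquad d_m=0,\qquad y_{\pm m}=\begin{cases}0,&m\in S,\\ \delta e^{-2m},&m\notin S.\end{cases}$$

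At $\lambda=\lambda_m+\zeta_m/m$, equation (6) gives $|\nu-m|\le C\|V\|_{L^1}<1$ for every $m$. There are two cases.

Suppose $m\notin S$. Since $d_m=0$, the function $Y_0$ vanishes at some $x$, so $U(x)$ is real and symmetric there. It is not $\pm1$, because $y_m\ne0$. Hence $|\Delta|>1$, the level is the integer $m$, and $G_m$ is open.

Suppose $m\in S$. The matrix $U(x)$ is obtained from $U(0)$ by conjugation with the propagator $e^{mx\varepsilon}+O(\|V\|_{L^1})$. Writing $Y=(Y_0,Y_+,Y_-)$, we get

$$0=(d_m,y_m,y_{-m})=Y(0)+O\big(\|V\|_{L^1}|Y(0)|\big).$$

Thus $Y(0)=0$, so $U=\pm1$ and $G_m$ is closed. We have proved:

> **Result 4.** Let $J\ne0$. For every set $S$ of positive integers there are real-analytic loops at constant time, arbitrarily close to a circle, whose closed gaps with $m\ge1$ are exactly those with $m\in S$.

In particular, the characterization of circles in Result 3 fails if even one positive level is left out.

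**Time-dependent orbits.** Let $L_->0$, allow $t$ to vary along the loop, and suppose that all gaps with $m\ne0$ are closed. We adapt Hochstadt's argument [15].

By (9), $k^2$ is real on the positive axis, and it is also real on the imaginary axis. By reflection it extends to an even holomorphic function on $\mathbb C\setminus\{0\}$. So does $(\sin k)/k$, whose zeros are the closed gaps and their negatives. These zeros are simple, because near each of them $k$ is holomorphic, real on the real axis, and preserves the upper half-plane. The matrix $U-\Delta$ vanishes at each of them. Therefore

$$Z(x,\lambda)=\frac{k}{\sin k}(U-\Delta)$$

is holomorphic for $\lambda\ne0$, and $\det Z=k^2$.

By (11)–(13), $Z=O(\lambda)$ on the large circles and $Z=O(1/\lambda)$ on the small ones. It is thus a Laurent polynomial with powers $-1,0,1$. The symmetry $Z(-\lambda)=\sigma_3Z(\lambda)\sigma_3$ fixes its form:

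$$Z=\begin{pmatrix}Z_0&Z_+\\-Z_-&-Z_0\end{pmatrix},\qquad Z_+=\lambda A_1-\frac{C_1}{\lambda},\qquad Z_-=\lambda A_2-\frac{C_2}{\lambda},$$

where $Z_0$, $A_i$ and $C_i$ depend only on $x$. The determinant gives $A_1A_2=X^2$ and $C_1C_2=\tilde X^2$. In a band $Z=\pi\nu K$, so $Z_\pm$ have the sign of $\nu$. Hence all the $A_i$ and $C_i$ are positive.

The equation $Z'=[B,Z]$ reads

$$Z_0'=Z_+Q-PZ_-,\qquad Z_+'=-2Z_0P,\qquad Z_-'=2Z_0Q.$$

The terms in $\lambda^{\pm2}$ of the first equation give $A_i=\kappa_1a_i$ and $C_i=\kappa_2b_i$, with positive functions $\kappa_1,\kappa_2$. The other two equations then give

$$\Big(\ln\frac{a_1}{a_2}\Big)'=-\frac{4Z_0}{\kappa_1},\qquad \Big(\ln\frac{b_1}{b_2}\Big)'=-\frac{4Z_0}{\kappa_2}.$$

But $a_1b_1/(a_2b_2)=L_+/L_-$ is constant. Adding the two equations forces $Z_0=0$, so $u'/v'$ is constant. Since the loop is closed, $\oint du=\oint dv$, and therefore $t$ is constant. Together with Result 3 this gives:

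> **Result 5.** For a non-extremal string, a uniformly spacelike loop has all its gaps with $m\ne0$ closed if and only if it lies at constant time and either $J=0$ or the loop is a circle.

## 5. Parallel Transport of Spinors

Equation (5) is itself the transport equation for a two-component spinor. The holonomy of a four-dimensional Dirac spinor is equivalent to two copies of $U$. We use the spin structure in which our frame is single-valued, as in [6]; the other one adds a sign for each turn around the string.

At a non-integer level $m/n$ in lowest terms, (7) gives $U^n=(-1)^m$. Spinors therefore return after $n$ circuits if $m$ is even, and after $2n$ circuits if $m$ is odd. At a closed gap $U=(-1)^m$, and in an open gap no power of $U$ is the identity. The vector and spinor holonomies have finite order on the same translates, so Results 1–5 apply to both.

For the extremal string the spinor equation takes a familiar form. Choose $x$ so that $a_1=e^\varphi$ and $a_2=e^{-\varphi}$. Eliminating $\psi_1$ shows that $\Phi=e^{\varphi/2}\psi_2$ satisfies Hill's equation

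$$-\Phi''+\big(\tfrac12\varphi''+\tfrac14\varphi'^2+Mv'^2\big)\Phi=\lambda^2\Phi.\tag{19}$$

At constant time $\varphi=0$ and the potential is $4Mw$. In this limiting case the characterization of circles in Result 3 reduces to Borg's theorem [15], and Result 4 is a counterpart of the known realization theorems for gaps [13, 16].

Equation (19) also shows that Result 5 needs non-extremality. Take any non-constant $\varphi$ of period $\pi$ that is small in $C^2$. Define $v'>0$ by setting the potential equal to a constant, chosen near $4M$ so that $\oint dv=2\pi$. Add a constant to $\varphi$ so that $u'=e^{2\varphi}v'$ has $\oint du=2\pi$, and define $\rho$ by $e^\rho v'=2e^{-\varphi}$. The resulting loop is uniformly spacelike and does not lie at constant time. Its potential is constant, so all its gaps with $m\ge1$ are closed.

## 6. Concluding Remarks

We have extended band holonomy invariance in the rotating black string from circles to loops of arbitrary shape, and have classified the invariance spectra of smooth loops at constant time with $\phi'>0$. Each spectrum consists of all positive non-integer rationals together with a set $S$ of positive integers. Without rotation, $S$ contains every positive integer, whatever the shape. With rotation, this happens only for circles, and every other set $S$ occurs.

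The sum rule (15) shows that a gap at a positive level requires both rotation of the string and a departure from circularity. The circular holonomies at a given radius do not depend on $J$, so this effect of the angular momentum is invisible on circles.

The classification uses the constant curvature of the BTZ factor, and we make no claim for Kerr or other backgrounds. Result 5 uses the negative levels, which involve the second exterior region. We have not determined which time-dependent loops around a non-extremal string have only their positive gaps closed.

## References

[1] S. Mandelstam, Ann. Phys. **19** (1962) 25.

[2] C. G. Bollini, J. J. Giambiagi and J. Tiomno, Lett. Nuovo Cimento **31** (1981) 13.

[3] T. Rothman, G. F. R. Ellis and J. Murugan, Class. Quantum Grav. **18** (2001) 1217.

[4] R. Maartens, B. Mashhoon and D. R. Matravers, *Holonomy and gravitomagnetism*, gr-qc/0104049.

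[5] D. Bini, R. T. Jantzen and B. Mashhoon, Class. Quantum Grav. **19** (2002) 17.

[6] A. M. de M. Carvalho, F. Moraes and C. Furtado, *Loop variables in the geometry of a rotating black string*, gr-qc/0306080.

[7] M. Briceño, C. Martínez and J. Zanelli, *On the central singularity of the BTZ geometries*, arXiv:2404.06552.

[8] C. Furtado, G. Q. Garcia, A. Guvendi and A. M. de M. Carvalho, arXiv:2611.00568.

[9] C. Furtado, A. M. de M. Carvalho, L. C. Garcia de Andrade and F. Moraes, arXiv:2611.24298.

[10] S. M. Carroll, E. Farhi, A. H. Guth and K. D. Olum, *Energy-momentum restrictions on the creation of Gott time machines*, gr-qc/9404065.

[11] P. Menotti and D. Seminara, *Energy theorem for 2+1 dimensional gravity*, gr-qc/9406016.

[12] R. Johnson and J. Moser, Commun. Math. Phys. **84** (1982) 403.

[13] V. A. Marchenko and I. V. Ostrovskii, Math. USSR Sb. **26** (1975) 493.

[14] E. Korotyaev, *Spectral estimates for matrix-valued periodic Dirac operators*, math/0612285.

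[15] G. Borg, Acta Math. **78** (1946) 1; H. Hochstadt, Arch. Rational Mech. Anal. **19** (1965) 353.

[16] J. Garnett and E. Trubowitz, Comment. Math. Helv. **59** (1984) 258.

[17] J. Pöschel and E. Trubowitz, *Inverse Spectral Theory* (Academic Press, 1987).

[18] T. Kappeler and Y. Widmer, arXiv:2003.09194.

[19] M. Bañados, C. Teitelboim and J. Zanelli, Phys. Rev. Lett. **69** (1992) 1849.

[20] J. P. S. Lemos and V. T. Zanchin, Phys. Rev. D **53** (1996) 4684.

[21] M. Bañados, *Three-dimensional quantum geometry and black holes*, hep-th/9901148.

[22] P. Deift and B. Simon, Commun. Math. Phys. **90** (1983) 389.
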